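\documentclass[10pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Var}{\mathcal{V}(k)}
\newcommand{\CH}{\mathcal{CH}^{sp}(k)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}
\newenvironment{pf}{\par\noindent\textit{Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textbf{The Grothendieck ring of special Artin $n$-stacks:\\
a short proof of To\"en's theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To\"en proved that, over any noetherian ring, the Grothendieck ring of
special higher Artin stacks is obtained from that of varieties by inverting
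$\LL$ and the $\LL^{i}-1$. We give a short proof, by induction on the
truncation level. Every special stack carries a \emph{partition of unity} by
varieties, and this reduces each defining relation to the case where the base
is a variety. The argument also shows that classes are multiplicative in
Zariski locally trivial fibrations with arbitrary special fibre, as To\"en
expected, and that the theorem holds for the rings defined by scissor
relations in every characteristic.
\end{abstract}

\tableofcontents

\section{Introduction}

Higher Artin stacks arise when one classifies objects, such as complexes,
whose automorphisms have automorphisms of their own. Their foundations are
laid in \cite{si,hagII,flat}. In \cite{to}, To\"en considered the following
question: \emph{which additive invariants of varieties make sense for these
stacks?} He answered it for \emph{special} stacks, those whose $\pi_1$ is
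affine and whose higher $\pi_i$ are unipotent. The answer compares their
Grothendieck ring $K(\CH)$ with the Grothendieck ring of varieties $K(\Var)$
(see Def.~\ref{dsp} and Def.~\ref{dK}).

\begin{thm}[{To\"en, \cite[Thm.~1.1, Thm.~3.10]{to}}]\label{ti}
Let $k$ be a noetherian ring and $\LL=[\mathbb{A}^1]$. The inclusion of
varieties among special stacks induces an isomorphism
$$K(\Var)[\LL^{-1},\{(\LL^{i}-1)^{-1}\}_{i>0}]\longrightarrow K(\CH).$$
Hence a ring morphism $K(\Var)\to A$ which sends $\LL$ and all the $\LL^i-1$
to units has exactly one extension to $K(\CH)$.
\end{thm}

The original proof stratifies a stack into gerbes whose homotopy sheaves are
all flat and representable, and then descends through a chain of five
subcategories. It uses two explicit retractions, one involving the dimensions
of the $\pi_i$ and one for quotients by $\GL_r$. Each is checked against the
fibration relation case by case, according to the fibre. For $1$-stacks over
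a field there are short proofs by Ekedahl \cite[Thm.~1.2]{ek} and, over
$\mathbb{C}$, by Bridgeland \cite[\S 3]{br}; see also \cite{bd,jo}. We know of
no proof for higher stacks other than To\"en's.

The proof given here shows that special $(n-1)$-stacks and special $n$-stacks
have the same localized Grothendieck ring. We attach to a special $n$-stack
$F$ finitely many varieties $X_i\to F$ and rational functions $a_i$ of $\LL$
such that
$$[T]=\sum_i a_i\,[T\times_F X_i]\qquad\text{for every }T\to F.$$
The inverse map is then $[F]\mapsto\sum a_i[X_i]$. Because the identity holds
for every $T$, a relation only needs to be checked when its base is a variety.
There a Zariski fibration is piecewise trivial, whatever its fibre, so the
case analysis disappears. To construct the $X_i$ we only look at the top
homotopy sheaf. We embed it in $\GL_r$, or in an iterated extension of copies
of $\Ga$, and pass to a fibre, which is an $(n-1)$-stack. Since this group is
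embedded and never decomposed, it does not matter whether it is smooth or
connected.

Several ingredients are borrowed. Comparing two presentations through their
fibre product is the standard argument for quotients by $\GL_r$
\cite{to,bd,jo,ek}. For $1$-stacks, the idea of testing a fibration after
pull-back to schemes is in \cite{br,be}. Lemma~\ref{ltrunc} is the inductive
step of \cite[Prop.~2.6]{to}, which we prove again without the preliminary
stratification into gerbes. Proposition~\ref{plin} carries to all degrees the
finite flat push-forward used to stratify $1$-stacks by quotients
(\cite[\S 3.5]{kr}, \cite[Lem.~3.13]{to}). Successive fibres of maps to linear
stacks also occur in Simpson's work \cite[\S 7.3]{si2}. What we quote without
proof is the foundational material listed in \S\ref{srev}.

The method has two by-products, recorded in \S\ref{sinv}. First, the fibration
relation holds for every special fibre, as suggested in the introduction of
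\cite{to}. Second, the theorem remains true in all characteristics if
invariance under g-equivalences is weakened to the scissor relation.

\bigskip

\textbf{Conventions and notation:} The base ring $k$ is commutative and
noetherian. A \emph{variety} is a $k$-scheme of finite type. Stacks, homotopy
sheaves and cohomology refer to the fppf topology, and all fibre products are
homotopy fibre products.

\section{Preliminaries on Artin $n$-stacks}

This section contains all the geometry that we need. Grothendieck rings do not
appear in it.

\subsection{Review of the definitions}\label{srev}

An \emph{$n$-stack} is a stack whose homotopy sheaves $\pi_i$ vanish for
$i>n$, and $\tau_{\leq n}$ denotes truncation. \emph{Artin stack} will always
mean Artin stack strongly of finite presentation, as in \cite[\S 2.1]{to}.
These are defined by induction on a geometric level. The lowest level consists
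of the affine schemes of finite presentation. A stack of the next level has a
diagonal of the previous level and a flat atlas by an affine scheme of finite
presentation. We use the following general facts.

\begin{itemize}
\item[(A)] Artin stacks are stable under fibre products and finite sums. Each
has a smooth atlas by an affine variety, and the image of an open subset of
this atlas is an open substack \cite{hagII}, \cite[Thm.~2.1]{flat}. Reduced
substacks are defined on a smooth atlas, and noetherian induction applies to
closed substacks. The Artin $0$-stacks are the quasi-separated algebraic
spaces of finite type. Such a space has a dense open subscheme
\cite[II.6.7]{kn}.

\item[(B)] Let $U\to G$ be an epimorphism of stacks, with $U$ an affine
variety. If $U\times_G U$ is an Artin stack flat over $U$, then $G$ is an
Artin stack with flat atlas $U$ \cite[\S 1.3.4]{hagII}, \cite{flat}. In
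particular, let $H$ be a flat group algebraic space of finite presentation
over $U$, commutative if $n>1$. Then $K(H,n)$ is an Artin stack flat over $U$,
by induction from $U\times_{K(H,n)}U=K(H,n-1)$ and $K(H,0)=H$.

\item[(C)] For $n\geq1$, an \emph{$n$-gerbe} over a scheme $X$ is an $n$-stack
$F\to X$ with $\tau_{\leq n-1}F\simeq X$. If $F$ is any $n$-stack and
$G=\tau_{\leq n-1}F$, then $F\times_G X$ is an $n$-gerbe for every scheme
$X\to G$. An $n$-gerbe with a section $x$ is equivalent to $K(\pi_n(F,x),n)$.
Homotopy classes of maps $T\to K(H,n)$ over the base of $H$ form the set
$H^n(T,H)$ \cite[\S 6.5.1, \S 7.2.2]{lu}.

\item[(D)] Over a field, an affine group scheme of finite type embeds in some
$\GL_s$. It is unipotent exactly when it embeds in a group of upper
unitriangular matrices. The classes of affine and of unipotent groups are
stable under closed subgroups, quotients and extensions. Whether a sheaf of
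groups belongs to one of them can be tested after a finite field extension
\cite{dg}.
\end{itemize}

We also use generic flatness, and spreading out for schemes and algebraic
spaces of finite presentation \cite{st}. For Artin stacks the only limit
statement needed is the following standard one.

\begin{lem}\label{llim}
If $F$ is an Artin stack and $A=\colim A_\lambda$ is a filtered colimit of
algebras, then $\colim F(A_\lambda)\to F(A)$ is an equivalence.
\end{lem}

\begin{pf}
We argue by induction on the geometric level, over all base rings. The affine
case is clear. The induction hypothesis, applied to path stacks, shows that
the map is fully faithful. A point $x\in F(A)$ lifts to an atlas over an fppf
covering $A\to B$. The covering and this $B$-point of the atlas come from a
finite stage $A_\lambda\to B_\lambda$. On \v{C}ech nerves, the map
$\colim F(B_\lambda^\bullet)\to F(B^\bullet)$ is termwise fully faithful, and
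its image contains $x$ in degree $0$, hence in all degrees. Since $F$ is
truncated, totalization commutes with the filtered colimit. So $x$ comes from
$\colim F(A_\lambda)$.
\end{pf}

\begin{df}\label{dsp}
An Artin stack $F$ is \emph{special} if, for every field $E$ and every
$x\in F(E)$, the sheaf $\pi_i(F,x)$ is an affine group scheme of finite type
for $i\geq1$, and is unipotent for $i\geq2$.
\end{df}

We write $\CH$ for the category of special stacks and $\CC_n$ for that of
special $n$-stacks. We let $\CC_{-1}=\Var$ be the category of varieties. Each
$\CC_n$ is stable under finite sums and passage to locally closed substacks.

\begin{lem}\label{lprod}
Let $m\geq-1$. If $A,B\in\CC_m$ and $C\in\CC_{m+1}$, then any fibre product
$P=A\times_C B$ lies in $\CC_m$.
\end{lem}

\begin{pf}
For $m=-1$ this holds because the diagonal of an algebraic space is
representable by schemes. Let $m\geq0$. At any point of $P$, and for $i\geq1$,
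there is an exact sequence of sheaves
$$\pi_{i+1}A\times\pi_{i+1}B\longrightarrow\pi_{i+1}C\longrightarrow\pi_iP
\longrightarrow\pi_iA\times_{\pi_iC}\pi_iB\longrightarrow1.$$
It shows that $P$ is an $m$-stack. Over a field, it exhibits $\pi_iP$ as an
extension of a closed subgroup of $\pi_iA\times\pi_iB$ by the cokernel of a
morphism of commutative unipotent groups. So $P$ is special by (D).
\end{pf}

\subsection{Gerbes}

In this subsection $n\geq1$. If $F$ is an Artin $n$-stack and $x:X\to F$ is a
map from a variety, then $\pi_n(F,x)$ is the $n$-fold loop stack at $x$. By
(A) it is a group algebraic space of finite presentation over $X$.

\begin{lem}\label{ltrunc}
A non-empty reduced $F\in\CC_n$ has a non-empty open substack whose
$(n-1)$-truncation lies in $\CC_{n-1}$.
\end{lem}

\begin{pf}
Let $u:U\to F$ be a smooth affine atlas and put $H=\pi_n(F,u)$. As $U$ is
reduced, we can make $H$ flat by shrinking $U$ and replacing $F$ by its image.
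Put $G=\tau_{\leq n-1}F$. By (C) we have $F\times_G U\simeq K(H,n)$, which is
an Artin stack flat over $U$. Therefore
$$U\times_G U\simeq U\times_F K(H,n)$$
is an Artin stack, smooth over $K(H,n)$ and so flat over $U$. By (B), $G$ is
an Artin stack. A field-valued point of $G$ lifts to $F$ after a finite
extension, and $F\to G$ is an isomorphism on $\pi_i$ for $i<n$. So $G$ is
special by (D).
\end{pf}

Call a commutative group scheme $W$ \emph{split} if it has a filtration
$W=W_0\supset\dots\supset W_l=0$ with $W_j/W_{j+1}\simeq\Ga$. Such a group has
no higher cohomology on affine schemes, since $\Ga$ has none. The next fact is
classical.

\begin{lem}\label{lsplit}
A commutative unipotent group scheme $H$ of finite type over a field is a
closed subgroup of a split group.
\end{lem}

\begin{pf}
Embed $H$ in the unitriangular matrices. Write its universal element as
$1+\sum x_\alpha\otimes f_\alpha$, where the $f_\alpha\in\mathcal{O}(H)$ are
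linearly independent. The matrices $x_\alpha$ are strictly upper triangular,
and they commute because $H$ is commutative. So they generate a commutative
nilpotent algebra $N$ (without unit), and $H\subset W:=1+N$. Refine
$N\supset N^2\supset\cdots$ to a complete flag $(N_j)$. Then
$NN_j\subset N_{j+1}$, and the subgroups $W_j=1+N_j$ show that $W$ is split.
\end{pf}

\begin{prop}\label{plin}
Let $F\in\CC_n$ be an $n$-gerbe over an integral variety $X$. After replacing
$X$ by a non-empty open subset, there is an $X$-morphism $F\to K(W,n)$ which
is injective on the sheaves $\pi_n$, where $W=\GL_r$ if $n=1$ and $W$ is a
split group over $X$ if $n>1$.
\end{prop}

\begin{pf}
The generic point of $X$ lifts to a point $x$ of $F$ over a finite extension
of the function field. By (D) or Lemma~\ref{lsplit}, $\pi_n(F,x)$ embeds in a
group $W'$ which is $\GL_s$ if $n=1$ and split if $n>1$. We spread out these
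data. After shrinking $X$, we get a finite free morphism $p:X'\to X$ of rank
$d>0$, a lift $x:X'\to F$ of $p$, and an embedding $\pi_n(F,x)\subset W'$ over
$X'$, with $W'$ still of the same kind. By (C) this gives a map
$$f':F\times_X X'\simeq K(\pi_n(F,x),n)\longrightarrow K(W',n)$$
which is injective on $\pi_n$. Let $f:F\to p_*K(W',n)$ be its adjoint, where
$p_*$ is Weil restriction. Since $f'$ factors through the base change of $f$
along the covering $p$, the map $f$ is injective on $\pi_n$ too.

For an affine $X$-scheme $T$ and $0<i\leq n$, every class in
$H^i(T\times_X X',W')$ vanishes locally on $T$. Indeed, for split $W'$ these
groups are zero, and for $\GL_s$ a vector bundle of rank $s$ on a semilocal
scheme is trivial. Hence $p_*K(W',n)\simeq K(p_*W',n)$.

If $n=1$, compose $f$ with the map induced by $p_*\GL_s\subset\GL_{ds}$. If
$n>1$, the same vanishing shows that $p_*W'$ is an iterated extension of
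copies of $p_*\Ga\simeq\Ga^d$, and we take $W=p_*W'$.
\end{pf}

\subsection{g-equivalences}

A morphism of Artin stacks $F\to G$ is a \emph{g-equivalence} if
$F(E)\to G(E)$ is an equivalence for every algebraically closed field $E$ over
$k$. These morphisms are stable under base change and satisfy two out of
three. For a closed substack $Z\subset F$, the map $Z\amalg(F-Z)\to F$ is an
example.

\begin{lem}\label{lsec}
If $F\to X$ is a g-equivalence and $X$ is a variety, then there is a
g-equivalence $Y\to F$ with $Y$ a variety.
\end{lem}

\begin{pf}
By noetherian induction and the example just given, we may assume that
$X=\Spec A$ is integral, and we may shrink it. Regard $F$ as a stack over $A$,
and let $L$ be the perfect closure of the fraction field of $A$. The
restriction of $F$ to the small \'etale site of $L$ is a truncated sheaf. As
$L$ is perfect, Lemma~\ref{llim} identifies its stalk with $F(\overline{L})$,
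which is contractible. So this sheaf is final, and $F(L)\neq\emptyset$.

By Lemma~\ref{llim} again, $F$ has a point over a finitely generated
$A$-algebra $B\subset L$. After shrinking $X$, each generator of $B$ has its
$q$-th power in $A$, for some power $q$ of the characteristic exponent of $L$.
Then $\Spec B\to X$ is finite, surjective and radicial, hence a g-equivalence.
So is $\Spec B\to F$, by two out of three.
\end{pf}

\section{Grothendieck rings}

We recall To\"en's rings and introduce a version of them for each truncation
level. We then show that consecutive levels agree after localization.

\subsection{The Grothendieck ring of special Artin stacks}\label{sK}

A morphism $F\to G$ is a \emph{Zariski $F_0$-fibration} if its base change to
any affine scheme $S\to G$ is isomorphic to the projection $S\times F_0\to S$,
Zariski locally on $S$.

\begin{df}\label{dK}
Let $\CC$ be $\CH$ or one of the $\CC_m$. The group $K(\CC)$ is generated by
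the isomorphism classes of $\CC$, subject to those of the following relations
whose terms all lie in $\CC$.
\begin{enumerate}
\item $[F\amalg G]=[F]+[G]$.
\item $[F]=[G]$ for every g-equivalence $F\to G$.
\item $[F]=[G\times F_0]$ for every Zariski $F_0$-fibration $F\to G$, where
$F_0$ is an affine scheme or a stack $K(\Ga,j)$ with $j>0$.
\end{enumerate}
The product of stacks makes $K(\CC)$ a commutative ring.
\end{df}

Relations (1) and (2) imply the \emph{scissor relation} $[F]=[Z]+[F-Z]$ for
$Z\subset F$ closed. A variety which is the base of a Zariski fibration can be
cut into finitely many pieces over which the fibration is trivial. This gives
the following observation.

\begin{itemize}
\item[($*$)] If $F\to X$ is a Zariski $F_0$-fibration over a variety, any
function which satisfies the scissor relation takes the same value on $F$ and
on $X\times F_0$.
\end{itemize}

In particular (3) is redundant for $\CC_{-1}$, so that $K(\CC_{-1})$ is the
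ring $K(\Var)$ of \cite[Def.~3.9]{to}, defined by (1) and (2) alone. Put
$$\Lambda=\mathbb{Z}[\LL,\LL^{-1},\{(\LL^i-1)^{-1}\}_{i>0}],\qquad
R_m=K(\CC_m)\otimes_{\mathbb{Z}[\LL]}\Lambda .$$

Let $\Gamma=\Ga$ and $n\geq1$, or let $\Gamma=\GL_r$ and $n=1$. Classes in
$H^n(-,\Gamma)$ vanish Zariski locally, so $\Spec k\to K(\Gamma,n)$ is a
Zariski $K(\Gamma,n-1)$-fibration. Hence $[K(\Gamma,n)]\,[K(\Gamma,n-1)]=1$ in
$K(\CC_m)$ for $m\geq n$. This proves the first of the formulas
\begin{equation}\label{eunit}
[K(\Ga,j)]=\LL^{(-1)^j}\ \text{ in }R_m\quad(0\leq j\leq m),\qquad
[\GL_r]=\prod_{i=0}^{r-1}(\LL^r-\LL^i).
\end{equation}
The second holds in $K(\Var)$, as one sees by choosing the columns of a matrix
one at a time. Since $[\GL_r]$ is a unit of $K(\CH)$, so are $\LL$ and all the
$\LL^i-1$. Every generator and every relation of $K(\CH)$ occurs in some
$\CC_m$, and therefore
$$K(\CH)=K(\CH)\otimes_{\mathbb{Z}[\LL]}\Lambda=\colim_m R_m .$$
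The morphism of Theorem~\ref{ti} is $R_{-1}\to\colim_m R_m$, and the last
assertion of that theorem is the universal property of localization. So
Theorem~\ref{ti} follows from the next statement.

\begin{thm}\label{t1}
For every $n\geq0$, the morphism $R_{n-1}\to R_n$ is an isomorphism.
\end{thm}

\subsection{Partitions of unity}

\begin{df}\label{dpart}
Let $n\geq0$ and $F\in\CC_n$. An \emph{$n$-partition} (of unity) of $F$ is a
finite family $(a_i,X_i\to F)$, with $a_i\in\Lambda$ and $X_i$ a variety, such
that
\begin{equation}\label{epart}
[T]=\sum_i a_i\,[T\times_F X_i]\quad\text{in }R_m
\end{equation}
for every $m\geq n-1$ and every morphism $T\to F$ with $T\in\CC_m$.
\end{df}

The stacks $T\times_F X_i$ lie in $\CC_m$ by Lemma~\ref{lprod}, even when
$m=n-1$. A variety $X$ has the partition $(1,\mathrm{id}_X)$, and an
$n$-partition is also an $(n+1)$-partition.

\begin{lem}\label{lrules}
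Let $F\in\CC_n$.
\begin{enumerate}
\item[(a)] If $Z\subset F$ is closed, an $n$-partition of $Z$ and one of $F-Z$
together form one of $F$.
\item[(b)] Let $F\to G$ be a morphism in $\CC_n$. Let $(a_i,X_i)$ be an
$n$-partition of $G$, and for each $i$ let $(b_{ij},Y_{ij})$ be one of
$F\times_G X_i$. Then $(a_ib_{ij},Y_{ij})$ is an $n$-partition of $F$.
\item[(c)] Let $P$ be the fibre of a morphism $F\to K(\Gamma,n)$, with
$(\Gamma,n)$ as in \S\ref{sK}. Then $P\in\CC_n$, and if $P$ has an
$n$-partition, so does $F$.
\end{enumerate}
\end{lem}

\begin{pf}
Let $T\to F$ be as in Definition~\ref{dpart}. For (a), apply the scissor
relation to the preimage of $Z$ in $T$. For (b), apply (\ref{epart}) to
$T\to G$ and then to $T\times_G X_i\to F\times_G X_i$:
$$[T]=\sum_i a_i[T\times_G X_i]=\sum_{i,j}a_ib_{ij}[T\times_F Y_{ij}].$$
For (c), Lemma~\ref{lprod} shows that $P\in\CC_n$ and that
$T\times_F P=T\times_{K(\Gamma,n)}\Spec k$ lies in $\CC_m$. The latter is a
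Zariski $K(\Gamma,n-1)$-fibration over $T$. By (\ref{eunit}), the class of
$K(\Gamma,n-1)$ in $R_m$ comes from a unit $u\in\Lambda$ which does not depend
on $m$. If $(a_i,X_i)$ is an $n$-partition of $P$, then
$$u\,[T]=[T\times_F P]=\sum_i a_i[T\times_F X_i].$$
So $(u^{-1}a_i,X_i)$ is an $n$-partition of $F$.
\end{pf}

\begin{prop}\label{pex}
For every $n\geq0$, every $F\in\CC_n$ has an $n$-partition.
\end{prop}

\begin{pf}
For $n=0$ the algebraic space $F$ has a dense open subscheme, and we conclude
by (a) and noetherian induction. Let $n\geq1$, and assume the result for
$n-1$.

Suppose first that $F$ is an $n$-gerbe over a variety $X$. By (a) and
noetherian induction on $X$, we may assume that there is a map $F\to K(W,n)$
as in Proposition~\ref{plin}. This map is injective on $\pi_n$, so its fibre
$P=F\times_{K(W,n)}X$ is an $(n-1)$-stack. If $n=1$, then $P\to F$ is of the
form considered in (c). If $n>1$, it is a composite of such maps. Indeed, the
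stacks
$$P_j=F\times_{K(W,n)}K(W_j,n)$$
go from $P_0=F$ to $P_l=P$, and $P_{j+1}$ is the fibre of the map
$P_j\to K(\Ga,n)$ induced by $W_j/W_{j+1}\simeq\Ga$. In both cases $P$ is
special, so it has a partition by induction. By (c), so does $F$.

Now let $F$ be arbitrary. By (a), noetherian induction and
Lemma~\ref{ltrunc}, we may assume that $G=\tau_{\leq n-1}F$ lies in
$\CC_{n-1}$. By induction $G$ has a partition $(a_i,X_i)$. Each
$F\times_G X_i$ is a special $n$-gerbe over a variety, so it has an
$n$-partition by the first case. We conclude by (b).
\end{pf}

\subsection{Proof of Theorem \ref{t1}}\label{sproof}

For $F\in\CC_n$, choose an $n$-partition $(a_i,X_i)$ and put
$$\phi(F)=\sum_i a_i[X_i]\in R_{n-1}.$$
If $(b_j,Y_j)$ is another one, then (\ref{epart}) with $m=n-1$ gives
$$\sum_i a_i[X_i]=\sum_{i,j}a_ib_j[X_i\times_F Y_j]=\sum_j b_j[Y_j].$$
So $\phi(F)$ does not depend on the choice. Taking $T=F$ in (\ref{epart}), we
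see that $\phi(F)$ maps to $[F]$ in $R_n$, and that $\phi(F)=[F]$ if
$F\in\CC_{n-1}$. Thus $\phi$ will be the required inverse once we know that it
defines a $\Lambda$-linear map on $R_n$.

By Lemma~\ref{lrules}(a), $\phi$ satisfies the scissor relation, and hence
relation (1). By Lemma~\ref{lrules}(b), for every morphism $F\to G$ in $\CC_n$
and every $n$-partition $(a_i,X_i)$ of $G$, we have
\begin{equation}\label{efub}
\phi(F)=\sum_i a_i\,\phi(F\times_G X_i).
\end{equation}
In particular $\phi(G\times\mathbb{A}^1)=\LL\,\phi(G)$, which gives linearity.
Relations (2) and (3) each compare two stacks over some $G$, and they are
stable under base change. By (\ref{efub}), it is enough to check them when $G$
is a variety.

Relation (3) is then the observation ($*$). For relation (2), let $F\to G$ be
a g-equivalence. Take a g-equivalence $Y\to F$ as in Lemma~\ref{lsec}, and an
$n$-partition $(b_j,Y_j)$ of $F$. The maps $Y\to G$ and
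$Y\times_F Y_j\to Y_j$ are g-equivalences in $\CC_{n-1}$. So in $R_{n-1}$ we
have
$$\phi(G)=[G]=[Y]=\sum_j b_j[Y\times_F Y_j]=\sum_j b_j[Y_j]=\phi(F).$$
This proves Theorem~\ref{t1}, and with it Theorem~\ref{ti}. \hfill$\Box$

\subsection{Consequences for invariants of special Artin stacks}\label{sinv}

The invariants provided by Theorem~\ref{ti} are multiplicative in more
fibrations than Definition~\ref{dK} requires.

\begin{cor}
Let $F_0$ be any special stack, and let $F\to G$ be a Zariski $F_0$-fibration
between special stacks. Then $[F]=[G]\,[F_0]$ in $K(\CH)$.
\end{cor}

\begin{pf}
Choose $n\geq0$ such that the three stacks lie in $\CC_n$. By (\ref{efub}) and
($*$), we have $\phi(F)=\phi(G\times F_0)$. Now take images in $K(\CH)$.
\end{pf}

An invariant of varieties also extends when it is only known to satisfy the
scissor relation.

\begin{cor}
Over any noetherian ring, Theorem~\ref{ti} remains true if relations (1) and
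(2) are replaced by the scissor relation in the definition of both rings.
\end{cor}

\begin{pf}
Apart from the verification of (2) at the end of \S\ref{sproof}, which is no
longer needed, we used (1) and (2) only through the scissor relation.
\end{pf}

\end{document}
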